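\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Loop order and the non-invertibility of knots]
{Finite type invariants of arbitrary loop order and\\
the non-invertibility of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.-S. Lin conjectured that Vassiliev invariants cannot tell a knot from its
inverse. Over $\mathbb Q$, this means that connected Jacobi diagrams with an odd
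number of legs vanish. We prove a bound in this direction at every loop order.
The space of diagrams with $g$ loops and $k$ legs has dimension $O(k^{g-7})$ for
odd $k$, whereas for even $k$ it grows at least like $k^{g-1}$. The proof reduces
knot diagrams to the tree diagrams which govern Milnor's invariants of links.
The conjecture itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

Quantum invariants coming from simple Lie algebras take the same value on a link
and on its inverse. In \cite{Li}, Lin observed that the Campbell-Hausdorff
invariants, which refine Milnor's $\bar\mu$-invariants, do not share this
defect and are of finite type in a marked sense. They are trivial on knots, and
Lin conjectured that no Vassiliev invariant distinguishes a knot from its
inverse. By a theorem of Kuperberg \cite{Ku1}, the conjecture would imply that
Vassiliev invariants also fail to separate prime unoriented knots.

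We work over $\mathbb Q$ throughout. Let $\B_{g,k}$ be the space of connected
Jacobi diagrams with $g$ loops and $k$ legs. The conjecture says that
$\B_{g,k}=0$ for all odd $k$. It is known for $k=1$ \cite{Vo}, and by computer
for $g+k\leq13$ \cite{Kn}. With the number of legs unrestricted, it has been
attacked one loop order at a time. The cases $g\leq2$ are elementary, Moskovich
and Ohtsuki \cite{MO} settled $g=3$, and recently Kuperberg \cite{Ku2} settled
$g=4$.

Here we treat all loop orders at once. For fixed $g$, the dimension of $\B_{g,k}$
is $O(k^{g-1})$, and Dasbach \cite{Da} showed that this order of growth is
attained for even $k$. Our main result, Theorem \ref{main}, is that
$$\dim\B_{g,k}=O(k^{g-7})\qquad\text{for odd }k.$$
So at any loop order, the primitive invariants which could detect
non-invertibility form a proportion $O(k^{-6})$ of all primitive invariants with
about $k$ legs. The same proof shows that there are none for $g\leq5$, and at most
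finitely many independent ones for $g=6$. We do not prove the conjecture in full.

The proof goes back to links. We filter Jacobi diagrams by the lengths of the
disjoint cycles they contain. In the associated graded space these cycles behave
like components of a link, and the rest of the diagram is a forest. A linear
functional on knot diagrams thus has a leading term of the same nature as a
polynomial in Milnor's invariants which is insensitive to their indeterminacy. If
the number of legs is odd, then this polynomial is odd. We show that odd
polynomials of small weight do not exist. Each unit of weight costs one long
cycle, and only the long cycles contribute to the growth in $k$.

Several ingredients have earlier sources. The relation we use at a cycle is the
link relation of \cite{BGRT}. The elimination of trees by means of struts
follows the method of Mellor and Thurston \cite{MT} for link homotopy
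invariants. The bracket of trees in Section 4 is the one used in \cite{Dr,HM},
and the generating polynomials in Lemma \ref{four} are suggested by the shift of
argument of \cite{MF}. The commutativity of branches in Section 2.2 is a form of
the lemmas on connected sums and bridges in \cite{Ku2}.

Section 2 contains the background. The filtration is constructed in Section 3,
and the main theorem is proved in Section 4. In Section 5 we give an example
showing where the argument stops, together with some comments.

\section{Background}

\subsection{Jacobi diagrams and inversion}

A \emph{Jacobi diagram} is a finite graph whose vertices are either univalent
(the \emph{legs}, which are not labelled) or trivalent and cyclically oriented.
The space $\B_{g,k}$ is spanned by the connected diagrams with first Betti number
$g$ and with $k$ legs, modulo the AS and IHX relations. We always assume
$g,k\geq1$. Such a diagram has $k+2g-2$ trivalent vertices.

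\begin{theorem}[Kontsevich \cite{Ko}, Bar-Natan \cite{Ba}; see \cite{CDM}]
The algebra of rational Vassiliev knot invariants is a polynomial algebra. It has
a space of generators isomorphic to $\bigoplus_{g,k}\B_{g,k}^*$, where
$\B_{g,k}^*$ consists of invariants of order $g+k-1$ and inversion of knots acts
on it by $(-1)^k$.
\end{theorem}

The next result serves only for comparison.

\begin{theorem}[Dasbach \cite{Da}]\label{dasbach}
For $g\geq2$ and even $k$, the dimension of $\B_{g,k}$ is at least the number of
integer sequences $0\leq a_1\leq\dots\leq a_{g-1}\leq b$ with
$a_1+\dots+a_{g-1}+2b=k$. For fixed $g$, this number grows like a positive
multiple of $k^{g-1}$.
\end{theorem}

\subsection{Diagrams as formulas}

It is convenient to write diagrams as formulas in a Lie algebra with an invariant
inner product. Every leg is written $x$. A trivalent vertex is called a
\emph{bracket} and is written $[a,b]$. An edge joining two subdiagrams is written
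$\la a,b\ra$. The AS and IHX relations say that $\la[a,b],c\ra$ is
skew-symmetric and that the Jacobi identity holds. In particular $[x,x]=0$. A
diagram with a distinguished free end (a root) is a \emph{vector}, one with an
input and an output is an \emph{operator}, and $\tr$ joins the output to the
input.

We also allow a second kind of vertex. A \emph{tensor} is a vertex $T$ whose
edges are unordered and which is subject to the relation
\begin{equation}\label{inv}
\sum_{j=1}^n T(a_1,\dots,[z,a_j],\dots,a_n)=0 .
\end{equation}
The IHX relation is the same identity for a bracket. If we add these identities
over all vertices of a diagram, the terms on the inner edges cancel in pairs. So
\eqref{inv} holds for any diagram in place of $T$, where the $a_j$ run over all of
its ends, legs included. For a vector $v$ this reads
\begin{equation}\label{equiv}
[z,v(a_1,\dots,a_n)]=\sum_j v(a_1,\dots,[z,a_j],\dots,a_n).
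\end{equation}
These identities are local, and may be applied inside any larger diagram.

The basic example is the \emph{symmetrized wheel}
$$\frac1{n!}\sum_{\pi\in S_n}\tr(\ad a_{\pi(1)}\cdots\ad a_{\pi(n)}).$$
It is symmetric and satisfies \eqref{inv}. Reversing its cycle shows that it is
zero for odd $n$.

A \emph{branch} is a rooted tree of brackets and tensors all of whose other ends
are legs. The leg $x$ itself counts as a branch. For a branch $v$, let $v'$ be the
sum of the operators obtained by turning one leg of $v$ into an input. By
\eqref{equiv},
\begin{equation}\label{branch}
\ad v=v'\circ\ad x .
\end{equation}
Applying both sides to $x$ gives $[v,x]=0$. Applying them to another branch $w$
then gives $[v,w]=0$. Hence a branch containing a bracket is zero. Also, by
\eqref{equiv}, $\ad v$ commutes with every operator whose ends, other than the
input and the output, are legs.

\section{Jacobi diagrams reduce to networks of wheels}

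Fix $g$ and $k$. By a \emph{cycle} in a graph we mean an embedded circle. Its
\emph{length} is the number of vertices on it.

\begin{definition}
A packing of a Jacobi diagram is a set of pairwise disjoint cycles. Its type is
the sequence $\tau=(\tau_1,\tau_2,\dots)$, where $\tau_n$ is the number of cycles
of length $n$. Types are ordered lexicographically.
\end{definition}

Thus the type increases when we add a cycle or shorten a cycle. It also increases
when we add a cycle and discard any number of longer ones. Let $\B^{\geq\tau}$,
respectively $\B^{>\tau}$, be the subspace of $\B_{g,k}$ spanned by the diagrams
having a packing of type $\geq\tau$, respectively $>\tau$. Put
$\G_\tau=\B^{\geq\tau}/\B^{>\tau}$. Only finitely many types occur, and
\begin{equation}\label{sum}
\dim\B_{g,k}=\sum_\tau\dim\G_\tau .
\end{equation}

Suppose that $\tau$ has $c$ cycles, of lengths $n_1,\dots,n_c$. A
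\emph{$\tau$-network} is a connected graph with $k$ legs and first Betti number
$g-c$, whose other vertices are brackets and $c$ tensors $w_1,\dots,w_c$ of
valences $n_1,\dots,n_c$. We call these tensors \emph{wheels}. Replacing each of
them by a symmetrized wheel, we regard a $\tau$-network as an element of
$\G_\tau$.

\begin{lemma}\label{span}
\begin{enumerate}
\item[(a)] The $\tau$-networks span $\G_\tau$. The class of a network does not
change if each symmetrized wheel is replaced by any one of the $n_i!$ terms
being averaged.
\item[(b)] If $\G_\tau\neq0$, then all $n_i$ are even, and the number of brackets
in a $\tau$-network is congruent to $k$ modulo $2$.
\item[(c)] A network with a cycle avoiding all wheels is zero in $\G_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a diagram with a packing of type $\tau$. Up to sign, each cycle of the
packing reads $\tr(\ad a_1\cdots\ad a_n)$. Interchanging $a_j$ and $a_{j+1}$
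changes the diagram by one containing $\ad[a_j,a_{j+1}]$, in which this cycle is
shorter and the others are unchanged. That diagram lies in $\B^{>\tau}$. This
proves (a). Part (b) holds because odd symmetrized wheels vanish and there are
$k+2g-2-\sum n_i$ brackets. In (c), the cycle can be added to the packing.
\end{proof}

We call the wheel $w_i$ \emph{short} if $n_i\leq2g-2$ and \emph{long} otherwise.
A network is \emph{normal} if each of its legs is joined directly to a wheel.

\begin{lemma}\label{normal}
\begin{enumerate}
\item[(a)] Normal networks span $\G_\tau$. The dimension of $\G_\tau$ is bounded
by a constant depending only on $g$, and $\G_\tau=0$ unless
$k\leq\sum n_i\leq k+2g-2$.
\item[(b)] A network with a cycle avoiding all short wheels is zero in $\G_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that some leg is attached to a bracket. Consider the maximal connected
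subgraph made of brackets which contains this bracket. By Lemma \ref{span}(c) we
may assume that it is a tree. Using IHX inside this tree, we may assume that the
leg shares its bracket with another end of the tree. If that end is a leg, the
network is zero. Otherwise it goes to a wheel $w$, and near $w$ the network reads
$w([z,x],a_2,\dots,a_n)$. Let $p$ be the number of the $a_j$ which are legs. By
\eqref{inv},
\begin{equation}\label{absorb}
(p+1)\,w([z,x],a_2,\dots,a_n)
=-\sum_{a_j\text{ not a leg}}w(x,a_2,\dots,[z,a_j],\dots,a_n).
\end{equation}
Each network on the right has one more leg joined directly to a wheel. By
induction, normal networks span.

Expand the wheels of a normal network. Exactly $k$ of the trivalent vertices
carry legs, and these lie on the wheels. The other $2g-2$ do not. This gives the
inequalities for $\sum n_i$. It also shows that deleting the legs from a normal
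network leaves one of boundedly many graphs with at most $g$ labelled wheels.
That graph and $\tau$ determine the network up to sign. This proves (a).

For (b), we first check that the reduction above preserves the existence of a
cycle avoiding the short wheels. This is clear for the IHX moves. If $w$ is
short, then such a cycle uses neither the bracket $[z,x]$ nor an edge at $w$, so
it survives in every term of \eqref{absorb}. If $w$ is long, contract the edge
between $w$ and the displayed bracket. All terms of \eqref{absorb} become the
same graph. So the complement of the short wheels has the same first Betti number
in all of them.

We may therefore assume that the network is normal. Let $C$ be the given cycle.
At each long wheel on $C$, choose a cyclic order in which the two edges of $C$
are adjacent, as Lemma \ref{span}(a) permits. Then $C$ becomes a cycle in a
Jacobi diagram. None of its vertices carries a leg, so its length is at most
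$2g-2$. Together with the short wheels it forms a packing of type $>\tau$.
\end{proof}

\begin{lemma}\label{onecycle}
If $k$ is odd and $c\geq g-1$, then $\G_\tau=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{span}(b), we may assume that each $\tau$-network has an odd number
of brackets. If $c=g$, a network is a tree $\la x,v\ra$, where the branch $v$
contains a bracket. So it is zero.

If $c=g-1$, a network has exactly one cycle and is of the form
$\tr(A_1\cdots A_n)$. Each factor is either a skew operator $\ad v$ or a
symmetric operator $T(v_1,\dots,v_m,\cdot,\cdot)$, where $T$ is a wheel and $v$
and the $v_j$ are branches. We may assume that the branches contain no brackets.
Then the number of skew factors is odd.

We claim that
\begin{equation}\label{commute}
(AB-BA)\circ\ad x=0
\end{equation}
for any two symmetric factors $A=T(v_1,\dots,v_m,\cdot,\cdot)$ and $B$. Let $A_j$
be obtained from $A$ by replacing $v_j$ with $x$, and let $p$ be the number of
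$v_j$ equal to $x$. Applying \eqref{equiv} to the branch
$w=T(x,v_1,\dots,v_m,\cdot)$ gives
$$(p+1)\,A\circ\ad x=\ad w-\sum_{v_j\neq x}A_j\circ\ad v_j .$$
Take the commutator with $B$, which commutes with $\ad x$, $\ad w$ and
$\ad v_j$. Since $\ad v_j=\ad x\circ v_j'$, the claim follows by induction on the
number of $v_j$ different from $x$.

Our trace has a factor $\ad v=v'\circ\ad x$, and $\ad x$ commutes with all the
operators involved. By \eqref{commute}, the factors $A_1,\dots,A_n$ may therefore
be permuted freely. Reversing the cycle gives
$$\tr(A_1\cdots A_n)=-\tr(A_n\cdots A_1)=-\tr(A_1\cdots A_n).\qedhere$$
\end{proof}

\section{Odd diagrams have few long cycles}

Suppose that $\tau$ has $s$ long wheels and $\nu\geq1$ short wheels
$w_1,\dots,w_\nu$. We cut networks open at the short wheels and label the ends
coming from $w_i$ by the letter $y_i$.

\begin{definition}
A piece is a tree of brackets and long wheels whose ends are legs $x$ or letters
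$y_1,\dots,y_\nu$, with at least one end a letter. Its weight is the number of
ends which are letters, minus one. It is even or odd according to its number of
brackets.
\end{definition}

Let $\PP$ be the space spanned by pieces modulo AS, IHX and \eqref{inv}, a piece
being zero if some wheel occurs twice in it. It is graded by weight and parity.
Let $\PP'$ be the span of all pieces other than the struts $\la x,y_i\ra$. Let
$\J\subset\PP'$ be the span of the pieces in which a leg $x$ is attached to a
bracket, and put
$$\T=\PP'/\J .$$
For a piece $h$, let $\partial_ih$ be the sum of the vectors obtained by turning
one end $y_i$ into a root. Define
\begin{equation}\label{bracket}
\{h,W\}=\sum_{i=1}^\nu\la\partial_iW,[\partial_ih,y_i]\ra
=\sum_{i=1}^\nu\la\partial_ih,[y_i,\partial_iW]\ra .
\end{equation}
This operation adds weights and is well defined on $\T$.

We use linear coordinates on these spaces which are homogeneous for weight and
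parity. Thus a monomial in the coordinates has a weight and a parity. We write
$d_Vf$ for the derivative of a polynomial function $f$ in the direction $V$.

\begin{lemma}\label{symbol}
If $k$ is odd and $\G_\tau\neq0$, then there is a nonzero polynomial function $f$
on $\T$, all of whose monomials are odd and of weight $g-s-1$, such that
\begin{equation}\label{invariant}
(d_{\{h,W\}}f)(W)=0\qquad\text{for all }h,W\in\T .
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be a nonzero linear functional on $\G_\tau$. Given a product of pieces,
join all ends $y_i$ to $w_i$. Evaluate $F$ if the result is a $\tau$-network, and
take the value zero otherwise. This defines a functional $F$ on the symmetric
algebra of $\PP$. It is nonzero, since by Lemma \ref{normal}(b) every nonzero
network is obtained in this way.

If pieces of total weight $e$ form a $\tau$-network, then its first Betti number
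is $e-\nu+1=g-\nu-s$. So $e=g-s-1$. By Lemma \ref{span}(b), the total number of
brackets is odd. Hence
$$f_0(W)=F(\exp W)$$
is a nonzero polynomial function on $\PP$ whose monomials are odd and of weight
$g-s-1$.

Let $R$ be a rooted tree of the same kind as a piece. Let $D_{i,R}$ be the
derivation which replaces an end $y_i$ by $[R,y_i]$ in all possible ways. Glue a
product of pieces and $R$ to the short wheels, and apply \eqref{inv} at $w_i$
with $z$ the root of $R$. The terms in which the root is attached to an end of
$R$ itself have a cycle avoiding the short wheels, so they vanish. The other
terms make up $D_{i,R}$ of the product. Hence $F\circ D_{i,R}=0$. Writing
$W=\sum_iu_i\la x,y_i\ra+W'$ with $W'\in\PP'$, we get
\begin{equation}\label{link}
u_i\,d_{\la x,[R,y_i]\ra}f_0+d_{D_{i,R}W'}f_0=0\qquad\text{at }W .
\end{equation}
Both directions of differentiation lie in $\PP'$.

Let $f_1$ be the part of $f_0$ of highest total degree in the $u_i$. The top
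degree part of \eqref{link} shows that $d_{\la x,[R,y_i]\ra}f_1=0$. The pieces
$\la x,[R,y_i]\ra$ span $\J$. Indeed, in a piece $\la[x,a],b\ra$ we may use
\eqref{equiv} to move $x$ to the ends of $a$, and $[x,x]=0$. So $f_1$ depends on
$W'$ only through its class in $\T$.

For a piece $h$, the relation \eqref{inv} with $z=x$ gives
$\sum_i\la x,[\partial_ih,y_i]\ra=0$. Take $R=\partial_ih$ in \eqref{link},
divide by $u_i$, and sum over $i$. The first terms cancel, and the part of top
degree in $u$ says that $f_1$ has zero derivative in the direction
$$\sum_iu_i^{-1}\la\partial_iW',[\partial_ih,y_i]\ra .$$
Now give the $u_i$ nonzero rational values for which $f_1$ is not identically
zero on $\T$. Rescaling each letter $y_i$ by $u_i^{-1}$ turns this direction into
\eqref{bracket}, and turns $f_1$ into the required polynomial $f$.
\end{proof}

Let us describe $\T$ more concretely. By \eqref{branch}, a piece in which a
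branch is attached to a bracket lies in $\J$. In particular, pieces of weight
zero are even and have zero bracket \eqref{bracket} with everything.

In a nonzero piece of positive weight, consider the smallest subtree containing
all the letters. It contains every bracket together with its three edges. Each
long wheel on it, taken together with the branches attached to it, is a symmetric
vertex satisfying \eqref{inv} in its remaining arguments, because the omitted
terms lie in $\J$. From now on we call such a vertex a tensor, and count only
these remaining arguments in its valence.

A bivalent tensor is a symmetric operator $A$, and \eqref{inv} says that
$A[z,a]=[z,Aa]$. We call a product $C$ of bivalent tensors a \emph{word}, and
write $1$ for the empty word. Nonzero words have bounded length, since no wheel
may be repeated. For words $A$ and $C$ we have
\begin{equation}\label{words}
\begin{gathered}
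C[a,b]=[Ca,b]=[a,Cb],\qquad AC[a,b]=[Aa,Cb]=CA[a,b],\\
\la C[a,b],c\ra=\la[a,b],Cc\ra .
\end{gathered}
\end{equation}
So words slide freely through brackets, and commute when they are next to one.

An odd piece has weight at least $2$. For $i\neq j$, put
$t_{ij}=\la y_i,y_j\ra$. Then
$$\{h,t_{ij}\}=\la\partial_ih-\partial_jh,[y_i,y_j]\ra .$$

\begin{lemma}\label{twothree}
Let $\nu\leq3$, and let $\ell=\sum_{i<j}\ell_{ij}t_{ij}$, where the numbers
$\ell_{ij}=\ell_{ji}$ attached to different pairs are distinct. Then every odd
element of $\T$ of weight $2$ or $3$ has the form $\{h,\ell\}$.
\end{lemma}

\begin{proof}
An odd piece of weight $2$ is $\la C[y_i,y_j],y_l\ra$. By \eqref{words} it is
skew in $i,j,l$, so it vanishes unless the three letters are distinct. For
$h=\la Cy_1,y_2\ra$ we have
$$\{h,\ell\}=(\ell_{23}-\ell_{13})\,\la C[y_1,y_2],y_3\ra .$$

An odd piece of weight $3$ is $T(C[y_i,y_j],By_p,Ay_q)$, where $T$ is a trivalent
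tensor and $i\neq j$. If neither $p$ nor $q$ is in $\{i,j\}$, then $p=q$. In that
case \eqref{inv} with $z=Cy_i$ expresses the piece by two others, in each of
which $y_p$ occurs both inside and outside the bracket. So it is enough to
consider the pieces $T(C[y_i,y_j],By_i,Ay_l)$.

Applying \eqref{inv} with $z=Cy_i$ to $T(y_j,By_i,Ay_l)$ gives
\begin{equation}\label{slide}
T(C[y_i,y_j],By_i,Ay_l)=-T(y_j,By_i,AC[y_i,y_l]).
\end{equation}
The right side depends on $A$ and $C$ only through $AC$. Hence the left side
equals $Q(AC,B)$, where
$$Q(C,B)=T(C[y_i,y_j],By_i,y_l).$$
If $l=i$, then \eqref{slide} shows that $Q=0$. If $l=j$, it shows that $Q=-Q$.
Thus odd pieces of weight $3$ in at most two letters vanish.

Now let $i,j,l$ be distinct, and take $h=T(Cy_i,By_i,Ay_l)$. Then
$$\{h,t_{ij}\}=Q(AC,B)+Q(AB,C).$$
By \eqref{inv} with $z=y_j$, we have $\{h,t_{lj}\}=-\{h,t_{ij}\}$. Also
$\{h,t_{il}\}=0$, since it involves only two letters. Therefore
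$$\{h,\ell\}=(\ell_{ij}-\ell_{jl})\bigl(Q(AC,B)+Q(AB,C)\bigr).$$
Taking $B=C=1$, we see that every $Q(A,1)$ has the required form. Taking $B=1$,
we then see that every $Q(A,C)$ does.
\end{proof}

\begin{lemma}\label{four}
Let $\nu\leq3$. A linear functional $\sigma$ on the odd part of $\T$ of weight
$4$ which vanishes on all elements $\{h,h'\}$ in that part is zero.
\end{lemma}

\begin{proof}
Ignoring words, a piece of weight $4$ has three trivalent vertices, or one
trivalent and one four-valent vertex, or a single five-valent vertex. So an odd
piece has either three brackets or one.

\smallskip
\emph{Three brackets.} By \eqref{words}, the piece is
$\la[a,b],C[c,[d,e]]\ra$, where $a,\dots,e$ are letters. If only two letters
occur, then $[a,b]$ and $[d,e]$ are zero or equal up to sign, and the piece is
zero. Otherwise some letter, say $y_3$, occurs exactly once. The piece is then
$\la y_3,Cv\ra$, with $v$ a Lie element of degree $4$ in $y_1,y_2$. Such elements
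are spanned by
$$[y_1,[y_2,[y_1,y_2]]],\qquad(\ad y_1)^3y_2,\qquad(\ad y_2)^3y_1 .$$
For $h=\la[y_1,y_2],C[y_1,y_2]\ra$ we have
$$\{h,t_{13}\}=\pm2\,\la y_3,C[y_1,[y_2,[y_1,y_2]]]\ra .$$
So $\sigma$ kills all pieces with three brackets in which $y_1$ and $y_2$ each
occur twice. Next take $h=\la[y_1,y_2],C[y_1,y_3]\ra$. Then $\{h,t_{12}\}$ is the
sum of pieces of the kind just treated and of $\pm\la y_3,C(\ad y_1)^3y_2\ra$. So
$\sigma$ kills the latter as well. The third element is symmetric to the second.

\smallskip
\emph{One bracket.} If the bracket lies between two trivalent tensors, we use
\eqref{equiv} to move it past one of them. So we may assume that the bracket is
applied to two letters. The piece is then obtained from
$$T(\cdot,\cdot,\cdot,\cdot)\qquad\text{or}\qquad
\la T(\cdot,\cdot),MT'(\cdot,\cdot)\ra$$
by putting $C[y_i,y_j]$ in one slot and expressions $Ay_p$ in the other three.
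Here $A$, $C$, $M$ are words, and $T(\cdot,\cdot)$ denotes the vector obtained
from a trivalent tensor by making one edge a root.

Suppose that $\sigma$ is nonzero on some such piece. Choose one for which $C$ is
as long as possible, and fix its $C$, $T$, $T'$ and $M$. Introduce
$$\alpha=\sum_{p,A}a_{p,A}\,Ay_p,\qquad\beta=\sum_{p,A}b_{p,A}\,Ay_p,$$
with indeterminate coefficients, where $A$ runs over the nonzero words. Write
$a_p=a_{p,1}$ and $b_p=b_{p,1}$. According to the case, let
$$h=T(\alpha,\alpha,\alpha,\alpha)\qquad\text{or}\qquad
h=\la T(\alpha,\alpha),MT'(\beta,\beta)\ra .$$
Let $P_{ij}$ and $P'_{ij}$ be the values of $\sigma$ on the derivatives of $h$ in
the direction $C[y_i,y_j]$, taken with respect to $\alpha$ and to $\beta$
respectively. They are homogeneous cubic polynomials in the indeterminates, skew
in $i,j$. Up to a nonzero factor, the value of $\sigma$ on the chosen piece is a
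coefficient of one of them. We show that they are all zero.

For $i\neq j$, the element $\{h,\la Cy_i,y_j\ra\}$ is the variation of $h$ when
$y_i$ varies by $C[y_i,y_j]$ and $y_j$ varies by $-C[y_i,y_j]$. The terms coming
from $Ay_i$ or $Ay_j$ with $A\neq1$ carry the longer word $AC$ on their bracket,
so $\sigma$ kills them. Thus
\begin{equation}\label{first}
(a_i-a_j)P_{ij}+(b_i-b_j)P'_{ij}=0 .
\end{equation}
In the four-valent case $P'_{ij}=0$, so $P_{ij}=0$ and we are done.

In the other case, \eqref{first} gives
$$P_{ij}=(b_i-b_j)R_{ij},\qquad P'_{ij}=-(a_i-a_j)R_{ij},$$
where $R_{ij}=R_{ji}$ is a quadratic polynomial. Apply \eqref{inv} to $h$ with
$z=Cy_i$, and again discard the longer words. We get
$\sum_j(a_jP_{ij}+b_jP'_{ij})=0$, that is,
\begin{equation}\label{second}
\sum_{j\neq i}(a_jb_i-a_ib_j)R_{ij}=0\qquad\text{for each }i .
\end{equation}
If $\nu=2$, this gives $R_{12}=0$. If $\nu=3$, the equations with $i=1$ and
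$i=2$ show that $R_{12}$ is divisible by both $a_3b_1-a_1b_3$ and
$a_3b_2-a_2b_3$. These are distinct irreducible quadratics, so $R_{12}=0$.
Likewise $R_{13}=R_{23}=0$. This is a contradiction.
\end{proof}

We can now bound the number of long wheels for an arbitrary type.

\begin{theorem}\label{long}
If $k$ is odd and $\G_\tau\neq0$, then $\tau$ has at most $g-6$ cycles of length
greater than $2g-2$.
\end{theorem}

\begin{proof}
Let $s$ and $\nu$ be the numbers of long and short wheels, and suppose that
$s\geq g-5$. By Lemma \ref{onecycle}, $s+\nu\leq g-2$. So $\nu\leq3$, and every
$\tau$-network contains a cycle. By Lemma \ref{normal}(b), $\nu\geq1$.

Let $f$ be the polynomial of Lemma \ref{symbol}. Its weight is at most $4$. Write
$W=\ell+W''$, where $\ell=\sum_{i<j}\ell_{ij}t_{ij}$ and $W''$ is a combination of
pieces other than the $t_{ij}$. Let $f_2$ be the part of $f$ of highest total
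degree in the $\ell_{ij}$. The element $\{h,W\}$ has no component along any
$t_{ij}$, since all its terms contain a bracket. So the top degree part of
\eqref{invariant} is
$$d_{\{h,\ell\}}f_2=0\qquad\text{for all }h .$$
By Lemma \ref{twothree}, the derivatives of $f_2$ in odd directions of weight $2$
or $3$ vanish whenever the $\ell_{ij}$ are distinct. Hence they vanish
identically.

Every monomial of $f_2$ contains an odd coordinate, and this coordinate must now
have weight $4$. The other coordinates in the monomial therefore have weight
zero. In particular $f_2$ does not involve the $\ell_{ij}$, which have weight
one, and so $f=f_2$. We conclude that
$$f(W)=\sigma_{W_0}(W_4),$$
where $W_0$ is the part of $W$ of weight zero, $W_4$ is its odd part of weight
$4$, and $\sigma_{W_0}$ is a linear functional depending on $W_0$.

Fix $W_0$ with $\sigma_{W_0}\neq0$. We have $\{h,W_0\}=0$, and no element
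$\{h,W\}$ has a component of weight zero. So \eqref{invariant} at $W=W_0+h'$
shows that $\sigma_{W_0}$ vanishes on all elements $\{h,h'\}$. This contradicts
Lemma \ref{four}.
\end{proof}

Our main theorem follows by counting types.

\begin{theorem}\label{main}
For every $g\geq7$ there is a constant $C_g$ such that
$$\dim\B_{g,k}\leq C_g\,k^{g-7}\qquad\text{for all odd }k .$$
Moreover, for odd $k$, we have $\B_{g,k}=0$ if $g\leq5$, and $\B_{6,k}=0$ if
$k>40$.
\end{theorem}

\begin{proof}
By \eqref{sum} and Lemma \ref{normal}(a), it is enough to count the types with
$\G_\tau\neq0$. Such a type has at most $g-2$ cycles by Lemma \ref{onecycle}, and
their total length lies between $k$ and $k+2g-2$. By Theorem \ref{long}, the
number $s$ of long cycles is at most $g-6$. So there is no such type for
$g\leq5$.

If $s=0$, then $k\leq(g-2)(2g-2)$. For $g=6$ this is the only case, and it gives
$k\leq40$. If $s\geq1$, there are boundedly many choices for the lengths of the
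short cycles and for the total length of the long ones. This leaves $O(k^{s-1})$
choices for the lengths of the long cycles, and $s-1\leq g-7$.
\end{proof}

Together with Theorem \ref{dasbach}, this shows that for each $g\geq2$,
$$\frac{\dim\B_{g,k}}{\dim\B_{g,k+1}}=O(k^{-6})
\qquad\text{as }k\to\infty\text{ through odd values.}$$

\section{An example and some comments}

The proofs of Lemmas \ref{twothree} and \ref{four} use the scarcity of odd pieces
in few letters. A new piece appears as soon as the weight reaches $5$.

\medskip
\noindent{\bf Example 5.1.} Let $T$ be a trivalent tensor, made of one long wheel
with legs attached. Consider the odd piece
$$T([y_1,y_2],[y_1,y_2],[y_1,y_2]).$$
Evaluate pieces in $\mathfrak{gl}_3$, taking for $x$ the identity matrix and for
each wheel the symmetrized trace of the matrix product. Since $x$ is central,
this evaluation kills $\J$. Our piece becomes the trace of the cube of the matrix
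$[y_1,y_2]$. The traceless matrix $\operatorname{diag}(1,1,-2)$ is a commutator,
and its cube has trace $-6$. So the piece is nonzero in $\T$, although it
involves only two letters. This does not produce an odd Vassiliev invariant. It
only shows that a further step would need more relations than we have used.
\medskip

We now explain the connection with \cite{Li}, which is not needed for the proofs.
Cut a network at all of its wheels, long and short. By Lemma \ref{span}, a
functional on $\G_\tau$ becomes a functional on forests with $c+1$ colours, one
for the knot and one for each wheel. By the theorem of Habegger and Masbaum
\cite{HM}, forests record exactly the Milnor invariants of string links. The
relation \eqref{inv} at a wheel is the infinitesimal form of conjugating a
meridian, which is the indeterminacy built into the Campbell-Hausdorff
invariants. In this sense, a knot invariant detecting non-invertibility would
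have as its leading term a link invariant of the very kind that Lin considered.

Such link invariants can be odd when there are enough components, so a proof of
the full conjecture must use more than this leading term. We have made no use of
the IHX relation on an edge joining two wheels. It relates different types
$\tau$, and it should restrict the lengths of the long cycles further. This
suggests the following intermediate form of Lin's conjecture, which Theorem
\ref{main} establishes for $g\leq6$.

\begin{conjecture}
For each $g$, there are only finitely many odd $k$ with $\B_{g,k}\neq0$.
\end{conjecture}

\end{document}
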